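\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defs}{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\defeq}{\overset{\text{def}}{=}}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Massive Asynchronous Access:\\ How Much Energy and How Many Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum energy needed to deliver one message that arrives at a random time is known, and it can be attained by a receiver that sleeps almost all the time. We study the same questions for a network. Exponentially many uncoordinated users each obtain a message at a random time, and a sampling constrained receiver must decode every message before its deadline.

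For lightly loaded networks we find the minimum cost per nat in closed form, for any noisy symmetric multiple-access channel with a free idle symbol. We also show that the number of samples per deadline must grow as the logarithm of the number of users. Our main result concerns heavily loaded networks, where transmissions overlap all the time. It is a single-letter characterization of the tradeoff between transmit cost per nat and receiver samples per nat, under full or non-adaptive sampling, for a class of channels that includes additive noise, fading, Poisson, and noisy OR channels. For the Gaussian channel the tradeoff is explicit and also holds under adaptive sampling.

The converse applies to all codes. It rests on a comparison theorem: among positively associated random variables with given marginals, independent ones minimize the expectation of every nonnegative symmetric increasing function, up to a subexponential factor.
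\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{sensor} that reports rare events must spend energy both on its data and on telling the receiver that data is there. The receiver, in turn, spends energy on listening.

For a single sensor both expenses are understood. Suppose that $B$ nats arrive at a time uniformly distributed over $e^{\beta B}$ slots. Chandar, Tchamkerten, and Tse \cite{CTT} showed that, when idling is free, the minimum cost is $1+\beta$ times the synchronous one. Tchamkerten, Chandar, and Caire \cite{TCC} showed that this remains true if the receiver samples any fixed fraction $\rho>0$ of the outputs. Chandar and Tchamkerten \cite{CT} then lowered the sampling rate to any $\rho=\omega(1/B)$, still with delay $O(B)$, and showed that this order cannot be improved.

The applications behind this model have many sensors and one receiver, and then two new effects appear. If every message must be delivered, a miss has to be exponentially unlikely. If traffic is dense, or if the receiver is rarely awake, users have to share slots. The second situation is also the one in which the receiver takes a bounded number of samples per delivered nat, so that its energy can be traded against that of the transmitters.

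This paper determines the fundamental limits for $U=e^{\upsilon B}$ users, each of which must be decoded within $d$ slots of its arrival. Informally:
\begin{itemize}
\item[1.] Under light load ($\upsilon<\beta$) the minimum cost per nat has a closed form. It is attained whenever $\rho d=\omega(B)$. On the other hand, the receiver needs at least a constant times $\ln U$ samples every $d$ slots. We give this constant and show that it is exact for $\upsilon<\beta/2$.
\item[2.] Under heavy load ($\upsilon=\beta$, with many arrivals per deadline) the achievable pairs of samples per nat and cost per nat form a single-letter region. This holds under full or non-adaptive sampling, for every channel at whose output the effect of an additional user can be simulated.
\item[3.] On the heavily loaded Gaussian channel, a receiver that takes $\sigma$ samples per nat, adaptively or not, requires an energy per nat of exactly
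\[
N_0\max\Big\{\big(\sqrt{\beta}+\sqrt{1+2\beta}\big)^2,\ \frac{\sigma}{2}\big(e^{2(1+\beta)/\sigma}-1\big)\Big\}.
\]
\end{itemize}
The main difficulty is the converse under heavy load. Errors are caused by rare bursts of interference, and the code designer controls how interference is correlated across the slots of a codeword. We prove that no such correlation helps.

\subsection*{Related works}
Communication under exponential asynchronism was introduced in \cite{TCW}. A remark in \cite{CTT} treats many users on a collision channel under a per-user error criterion.

The closest work is that of Shahi, Tuninetti, and Devroye \cite{STD}. They consider exponentially many slotted users under a global error criterion and give inner and outer bounds on the rate per channel use. Their inner bound for identical users assumes $\upsilon<\beta/2$, so that no two users collide. It already contains the miss and false-alarm conditions that lead to our light-load formula. Our model differs from theirs in that it has deadlines, a sampling constraint, and the cost criterion of \cite{CTT}. In it we obtain matching converses and allow collisions up to full load.

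For the synchronous Gaussian many-access channel, Chen, Chen, and Guo \cite{CCG} found the capacity at fixed power. Ravi and Koch \cite{RK} found the scaling of the number of users at which the capacity per unit energy drops to zero. At that critical scaling, which is the analogue of our heavy load, they show that it lies strictly between zero and its single-user value. Polyanskiy \cite{Pol} studies fixed payloads under a per-user criterion.

Our heavy-load region combines a mutual information condition with a condition on single codewords. The same two conditions govern noisy group testing, as shown by Chen and Scarlett \cite{CS} and by Coja-Oghlan \emph{et al.} \cite{Noisy}. Their converses for exact recovery concern particular random designs. From this literature we borrow the idea of approximate decoding followed by local tests, together with the use of expansion \cite{Noisy}. In noiseless group testing, converses for arbitrary designs use the FKG inequality \cite{Opt}. Section~\ref{disc} explains why that inequality alone does not suffice here. Sparse on--off codes for energy limited multiple access go back to Gallager \cite{Gal}.

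\subsection*{Paper organization}
Section~\ref{main} gives the model and states Theorems~\ref{light}--\ref{gauss}. Section~\ref{aux} isolates the problem of detecting one codeword in correlated interference and states Theorems~\ref{comp} and~\ref{risk}. Section~\ref{proofs} proves these two results first and then uses them to prove the main theorems.

\section{Main results: the cost and the samples required by many users}\label{main}

Time is discrete. In each slot a user either idles, at no cost, or sends a symbol $x$ from a finite set $\cX$ at cost $k(x)>0$. Let $N_t\in\mathbb{N}^{\cX}$ count the users that send each symbol in slot $t$, where $\mathbb N=\{0,1,\dots\}$. Given these counts, the outputs are independent with
\[
Y_t\sim Q_{N_t}.
\]
The output alphabet may be continuous, and we identify distributions with their densities relative to a common measure. Thus $Q_0$ is pure noise, and $Q_{e_x}$ is the output distribution when one user sends $x$, with $e_x$ the unit vector of $x$. We assume that the channel is noisy, in the sense that no $Q_{e_x}$ is singular with respect to $Q_0$, and that $Q_{e_x}\neq Q_0$ for some $x$.

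There are $U$ users. User $u$ obtains a message $m_u$, uniform over $M=e^B$ values, at a time $\nu_u$, uniform over $\{1,\dots,A\}$. All these variables are independent.

\begin{defs}[Code]
A code with deadline $d$, sampling rate $\rho\le1$, and cost per nat $\kappa$ consists of the following.
\begin{itemize}
\item For each $(u,m,\nu)$, a codeword of cost at most $\kappa B$, which user $u$ sends in slots $\nu,\dots,\nu+d-1$ when $(m_u,\nu_u)=(m,\nu)$.
\item A receiver that samples at most $\rho A$ outputs in total and, after each slot, declares a possibly empty set of pairs $(u,m)$ based on its samples so far.
\end{itemize}
Sampling is \emph{adaptive} if the decision to sample may depend on earlier samples. It is \emph{non-adaptive} if the sampled slots are fixed in advance, as under full sampling.
\end{defs}

Randomization can be fixed at its best value, so we consider deterministic codes. Our constructions use only the encoders of \cite{CTT,CT}, that is, a fixed codeword and a chosen starting time.

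\begin{defs}[Error probability]
An error occurs at time $t$ in either of two cases. The receiver declares at time $t$ a pair $(u,m)$ that does not satisfy $m=m_u$ and $\nu_u\le t<\nu_u+d$. Or $t=\nu_u+d-1$ and $(u,m_u)$ has not been declared since time $\nu_u$. The error probability is the probability that an error ever occurs.
\end{defs}

The parameters $A,d,U,\rho$ depend on $B$, which tends to infinity, and
\begin{equation}\label{scaling}
A/d=e^{\beta B+o(B)},\qquad U=e^{\upsilon B+o(B)},\qquad 0<\upsilon\le\beta .
\end{equation}
For subexponential $d$, as in \cite{CTT,CT}, $\beta$ is the timing uncertainty per nat. In that case $\upsilon>\beta$ is infeasible, because the outputs carry at most $(A+d)|\cX|\ln(U+1)$ nats. The \emph{load} is the mean number of arrivals per deadline,
\[
G\defeq Ud/A .
\]

\begin{defs}[Achievable cost]
The cost per nat $\kappa$ is achievable if there are codes with these parameters whose error probability tends to zero.
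\end{defs}

For comparison, with a single user the minimum cost per nat is \cite{CTT}
\begin{equation}\label{single}
(1+\beta)\min_x \frac{k(x)}{D(Q_{e_x}\|Q_0)} .
\end{equation}

For $\lambda\in[0,\infty)^{\cX}$ let $N_\lambda$ be a vector of independent Poisson variables with means $\lambda_x$. For $s\in(0,1)$ define
\[
\phi_x(s,n)\defeq\int Q_{n+e_x}^{s}Q_n^{1-s},\qquad
\psi_x(s,\lambda)\defeq-\ln\ex\,\phi_x(s,N_\lambda),\qquad
c(s)\defeq\upsilon+(1-s)(1+\beta).
\]
Further, let
\[
\kappa_0(\beta,\upsilon)\defeq\inf_{x,s}\frac{k(x)\,c(s)}{\psi_x(s,0)},
\qquad D^*\defeq\max_x D(Q_0\|Q_{e_x}).
\]

\begin{thm}[Light load]\label{light}
Let $0<\upsilon<\beta$.
\begin{enumerate}
\item No $\kappa<\kappa_0(\beta,\upsilon)$ is achievable, at any sampling rate. If $\rho d/B\to\infty$, every $\kappa>\kappa_0(\beta,\upsilon)$ is achievable with non-adaptive sampling.
\item Whatever the cost, and even with adaptive sampling, a vanishing error probability requires
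\begin{equation}\label{thresh}
\liminf_{B\to\infty}\rho d/B\ge\upsilon/D^* .
\end{equation}
\item If $\upsilon<\beta/2$, $d/B\to\infty$, and \eqref{thresh} holds strictly, then some finite $\kappa$ is achievable with adaptive sampling.
\end{enumerate}
\end{thm}

At $\upsilon=0$ the expression $\kappa_0$ reduces to \eqref{single}. Claim 2 shows that the conclusion of \cite{CT} changes in a large network: if $D^*<\infty$ and $d=O(B)$, the sampling rate cannot vanish.

We turn to \emph{heavy load}, by which we mean
\begin{equation}\label{heavyload}
\upsilon=\beta,\qquad G/B\to\infty,\qquad \rho A=\sigma UB
\end{equation}
for a constant $\sigma>0$, the number of samples per delivered nat. An example is $d=B^3$, $\rho$ constant, and $U=\rho A/(\sigma B)$. Under full sampling $1/\sigma$ is the total throughput in nats per slot.

\begin{defs}[Superposition channel]
The channel is a superposition channel if for each $x$ there is a Markov kernel $V_x$ on the output alphabet such that $Q_{n+e_x}=Q_nV_x$ for all $n$.
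\end{defs}

Any channel $Y=Z+\sum_u\xi_u$, where the contributions $\xi_u$ of the active users are independent with distributions determined by their symbols, is of this kind. This covers additive noise, fast fading unknown to the receiver, and the Poisson channel. An OR channel followed by noise is another example: $V_x$ redraws the output from the ``busy'' distribution.

Write $I(\lambda\,|\,\lambda')\defeq I(N;Y|N')$, where $N$ and $N'$ are independent Poisson vectors with means $\lambda$ and $\lambda'$, and $Y\sim Q_{N+N'}$.

\begin{defs}[The region $\cR$]
A \emph{profile} consists of a finite set $\cJ$ of codeword classes, with fractions $p_j>0$ summing to one and parameters $s_j\in(0,1)$; a finite set $\cT$ of slot types, with weights $q_\tau>0$; and intensities $\lambda_{j\tau}\in[0,\infty)^{\cX}$. For $J\subseteq\cJ$ put $p_J=\sum_{j\in J}p_j$ and $\lambda_{J\tau}=\sum_{j\in J}\lambda_{j\tau}$. Let $\cR$ be the closure of the set of pairs $(\sigma,\kappa)$ for which some profile satisfies
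\begin{align}
\sum_\tau q_\tau&\le\sigma,\label{R1}\\
\sum_{\tau,x}q_\tau\lambda_{j\tau x}\,k(x)&\le p_j\kappa&&\text{for all }j,\label{R2}\\
\sum_{\tau,x}q_\tau\lambda_{j\tau x}\,\psi_x(s_j,\lambda_{\cJ\tau})&\ge p_j\,c(s_j)&&\text{for all }j,\label{R3}\\
\sum_\tau q_\tau\, I(\lambda_{J\tau}\,|\,\lambda_{J^c\tau})&\ge p_J(1+\beta)&&\text{for all nonempty }J\subseteq\cJ.\label{R4}
\end{align}
\end{defs}

The following is our main result.

\begin{thm}[Heavy load]\label{heavy}
Consider a superposition channel under \eqref{heavyload}, with non-adaptive sampling. If $(\sigma,\kappa)$ lies in the interior of $\cR$, then $\kappa$ is achievable. If $(\sigma,\kappa)\notin\cR$, it is not.
\end{thm}

Condition \eqref{R4} says that the samples can carry the messages and the identities of the users. Condition \eqref{R3} says that a single codeword can be detected reliably enough once all the others are known. The achievability part does not use the superposition property.

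The auxiliary alphabets can be bounded. Fix an even integer $b$, and let $s'$ be $s$ rounded towards $1/2$ to a multiple of $1/b$. Since $\psi_x(\cdot,\lambda)$ is concave and nonnegative,
\begin{equation}\label{grid}
\psi_x(s',\lambda)\ge(1-2/b)\,\psi_x(s,\lambda),\qquad |c(s')-c(s)|\le(1+\beta)/b .
\end{equation}
Classes with equal $s_j$ can be merged. Hence $b-1$ classes determine $\cR$ up to a factor $1+O(1/b)$, and by Carath\'eodory's theorem $2^b+2b$ slot types then suffice.

Finally, consider the Gaussian channel $Y_t=\sum_uX_{u,t}+Z_t$ with arbitrary real inputs and $k(x)=x^2$. We take $Z_t$ of variance $1/2$, so that energy is measured in units of $N_0$.

\begin{thm}[Gaussian channel]\label{gauss}
With adaptive or with non-adaptive sampling, the infimum of the achievable energies per nat is
$\big(\sqrt{\upsilon}+\sqrt{1+\upsilon+\beta}\big)^2$
if $\upsilon<\beta$ and $\rho d/B\to\infty$. Under \eqref{heavyload} it is
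\begin{equation}\label{gaussformula}
\max\Big\{\big(\sqrt{\beta}+\sqrt{1+2\beta}\big)^2,\ \frac{\sigma}{2}\big(e^{2(1+\beta)/\sigma}-1\big)\Big\}.
\end{equation}
\end{thm}

The second term in \eqref{gaussformula} decreases to $1+\beta$ as $\sigma$ grows. So a finite number of samples per nat already gives the least possible transmit energy. For $\beta=1$, two samples per nat are enough.

\section{Detecting one codeword in correlated interference}\label{aux}

The converse of Theorem~\ref{heavy} reveals all transmissions but one to the receiver. This section studies the testing problem that remains.

\subsection{Model}
Fix symbols $x_1,\dots,x_w\in\cX$. Let $\Pi$ be a Poisson process on a finite set, each element of which is labelled with an arbitrary word of length $w$ that may contain idle symbols. Let $N_t$ count the symbols that the points of $\Pi$ place in slot $t$. Then $N_t$ is a Poisson vector with some mean $\lambda_t$, but different slots may be strongly dependent.

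An observer sees $\Pi$ and $Y_1,\dots,Y_w$. Given $\Pi$, the $Y_t$ are independent. Their distributions are $Q_{N_t}$ under $\pr_0$ and $Q_{N_t+e_{x_t}}$ under $\pr_1$.

\begin{defs}[Risk]
The risk of a possibly randomized test that decides for $\pr_1$ on the event $\cA$ is
\[
e^{\upsilon B}\,\pr_1(\cA^c)+e^{(1+\upsilon+\beta)B}\,\pr_0(\cA).
\]
The least risk is denoted by $r^*$.
\end{defs}
The weights count the opportunities for each error in the network. There are $U$ for a miss and about $UMA/d$ for a false alarm.

\subsection{Results}
A random vector $Z$ is \emph{associated} if any two bounded nondecreasing functions of $Z$ have nonnegative covariance. Nondecreasing functions of independent random variables are associated \cite{EPW}. A \emph{box} is a finite product of sets of the form $\{0,\dots,n\}$, ordered coordinatewise.

\begin{thm}[Comparison]\label{comp}
Fix finitely many distributions $\pi_i$, each with full support on a box. For every $\varepsilon>0$ there is $C_\varepsilon>0$ with the following property. Let $Z=(Z_1,\dots,Z_w)$ be associated, with its indices divided into kinds such that $Z_t\sim\pi_i$ when $t$ is of kind $i$. Let $\tilde Z_1,\dots,\tilde Z_w$ be independent with the same marginals. If $f\ge0$ is nondecreasing and invariant under permutations within each kind, then
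\[
\ex f(Z)\ge C_\varepsilon e^{-\varepsilon w}\,\ex f(\tilde Z).
\]
\end{thm}

For supermodular $f$, such a comparison is known to hold without any loss \cite{CV}. Theorem~\ref{comp} also applies to indicators of tail events, which are generally not supermodular. It gives the following bound.

\begin{thm}[Correlation does not help]\label{risk}
Fix a superposition channel and $C,\varepsilon>0$. There is a finite set $\Sigma\subset(0,1)$ such that, for all large $B$, every instance of the above model with $w\le CB$ satisfies
\[
\ln r^*\ge\min_{s\in\Sigma}\Big\{c(s)B-\sum_{t=1}^w\psi_{x_t}(s,\lambda_t)\Big\}-\varepsilon B .
\]
\end{thm}
When the $N_t$ are independent, the Chernoff bound gives the reverse inequality without the term $\varepsilon B$.

\section{Proofs}\label{proofs}

\subsection*{Conventions}
Logarithms are natural. Quantities such as $d/2$, $A/d$, and $p_jU$ are treated as integers, since rounding them affects no limit below. For a vector $n$, $n\wedge\bar n$ denotes coordinatewise truncation at $\bar n$. An \emph{up-set} is a set whose indicator is nondecreasing. For an associated vector, the probability of an intersection of up-sets is at least the product of their probabilities.

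\subsection{Proof of Theorem~\ref{comp}}
In the first two steps we fix one distribution $\pi=\pi_i$ on a box $\cZ$.

\subsubsection{Exchangeable sequences}
Let $Z_1,Z_2,\dots$ be associated, with marginals $\pi$, and conditionally i.i.d.\ given a random distribution $P$. Define $\eta$ by $1-\eta=e^{-\varepsilon/2}$, and let $\hat P_n$ be the empirical distribution of $Z_1,\dots,Z_n$.

For a nonempty up-set $F\subseteq\cZ$, the variable $\hat P_n(F)$ is at most one and has mean $\pi(F)$. Hence the increasing event $\{\hat P_n(F)\ge(1-\eta)\pi(F)\}$ has probability at least $\eta\pi(F)$. By association, these events hold for all $F$ at once with probability at least $\gamma\defeq\prod_F\eta\pi(F)>0$. Since $\hat P_n\to P$ almost surely and the conditions are closed,
\[
\pr\big(P(F)\ge(1-\eta)\pi(F)\text{ for all up-sets }F\big)\ge\gamma .
\]
Let $\pi'=(1-\eta)\pi+\eta\delta_0$. Every up-set other than $\cZ$ omits $0$, so on this event $P(F)\ge\pi'(F)$ for all up-sets $F$. Replacing one factor at a time gives $P^m(E)\ge\pi'^m(E)\ge(1-\eta)^m\pi^m(E)$ for every up-set $E\subseteq\cZ^m$.

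Choose $m$ with $\gamma>e^{-\varepsilon m/2}$ and $(m+1)^{|\cZ|}\le e^{\varepsilon m}$. Call a set $\cI$ of $m$ indices \emph{good} if
\begin{equation}\label{good}
\pr(Z_\cI\in E)>e^{-\varepsilon m}\pi^m(E)\quad\text{for every nonempty up-set }E\subseteq\cZ^m .
\end{equation}
We have shown that $\{1,\dots,m\}$ is good. Note that $m$ depends only on $\pi$ and $\varepsilon$.

\subsubsection{Long sequences contain good sets}
We claim that, for some $w_0$, every associated sequence of length $w_0$ with marginals $\pi$ has a good set. We use the extraction argument of Brunel and Sucheston \cite{BS}.

Association, the marginals, and the failure of \eqref{good} are all preserved under limits of finite-dimensional distributions. If the claim is false, compactness therefore gives an infinite associated sequence with marginals $\pi$ and no good set. Colour each $n$-tuple $t_1<\dots<t_n$ by the cell, in a fine finite partition of the simplex, that contains the distribution of $(Z_{t_1},\dots,Z_{t_n})$. Ramsey's theorem and a diagonal argument give a subsequence along which, for every $n$, this distribution converges as $t_1\to\infty$.

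The limits are consistent. They define a random sequence all of whose subsequences have the same distribution. By the theorem of de Finetti and Ryll-Nardzewski \cite[Theorem~1.1]{Kal}, such a sequence is conditionally i.i.d. It is also associated, has marginals $\pi$, and has no good set. This contradicts Step~1.

\subsubsection{The general case}
Within each kind, remove good sets one after another until fewer than $w_0$ indices remain. Call the removed sets, and the remaining single indices, \emph{groups}. Partition the outcomes into cells according to the empirical distribution within each group. By the choice of $m$ there are at most $Ce^{\varepsilon w}$ cells, where $C$ depends only on $\varepsilon$ and the $\pi_i$. The function $f$ is constant on each cell. So some cell $\Gamma=\prod_\cI\Gamma_\cI$ satisfies
\[
f(\Gamma)\,\pr(\tilde Z\in\Gamma)\ge C^{-1}e^{-\varepsilon w}\,\ex f(\tilde Z).
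\]
Let $\Gamma_\cI^\uparrow$ be the smallest up-set containing $\Gamma_\cI$. On $\prod_\cI\Gamma_\cI^\uparrow$ we have $f\ge f(\Gamma)$. Association and \eqref{good} give
\[
\ex f(Z)\ge f(\Gamma)\prod_\cI\pr(Z_\cI\in\Gamma_\cI^\uparrow)\ge f(\Gamma)\,e^{-\varepsilon w}\,\pr(\tilde Z\in\Gamma).
\]
This proves the theorem with $2\varepsilon$ in place of $\varepsilon$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{risk}}
We need the following form of Chernoff's theorem.

\begin{lemma}\label{chernoff}
Fix $C>0$ and finitely many pairs $(P_{1,i},P_{0,i})$ of distributions, no pair being mutually singular. Let $\chi_i(s)=-\ln\int P_{1,i}^sP_{0,i}^{1-s}$. If $P_1$ and $P_0$ are products with $w_i\le CB$ factors of kind $i$, then, uniformly in the $w_i$,
\[
\ln\int\min\{e^{\upsilon B}P_1,\,e^{(1+\upsilon+\beta)B}P_0\}\ge\inf_{s}\Big\{c(s)B-\sum_iw_i\chi_i(s)\Big\}-o(B).
\]
\end{lemma}
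\begin{IEEEproof}
Take first $m$ copies of one pair $(P_1,P_0)$ and constants $a_1,a_0$. Under the distribution proportional to $\sqrt{P_1P_0}$, let $S_m$ be a sum of $m$ independent copies of $\ln(P_1/P_0)+a_1-a_0$. Let $\Phi$ be the logarithmic moment generating function of one copy. Then
\[
\int\min\{e^{a_1m}P_1^m,e^{a_0m}P_0^m\}=e^{m[(a_1+a_0)/2-\chi(1/2)]}\,\ex e^{-|S_m|/2}.
\]
Cram\'er's lower bound on the real line \cite[Theorem~2.2.3]{DZ} and Fenchel duality give
\[
\liminf_m\frac1m\ln\ex e^{-|S_m|/2}\ge\sup_z\{-|z|/2-\Phi^*(z)\}=\inf_{|\theta|<1/2}\Phi(\theta).
\]
Since $\Phi(\theta)=\theta(a_1-a_0)+\chi(1/2)-\chi(1/2+\theta)$, the exponent of the integral is at least $\inf_s\{sa_1+(1-s)a_0-\chi(s)\}$.

In general it suffices to treat sequences with $w_i/B\to\omega_i$. Additional factors only decrease the integral. So we may pass to $m=\lceil B/h\rceil$ copies of a block with $\lceil h\omega_i\rceil+1$ factors of kind $i$. Apply the first part and let $h\to\infty$. This is legitimate because $\chi_i(s)\le-\ln\int\min\{P_{1,i},P_{0,i}\}<\infty$ for all $s$.
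\end{IEEEproof}

Conditioning on $\Pi$ gives $r^*=\ex\, r(N_1,\dots,N_w)$, where
\[
r(n_1,\dots,n_w)\defeq\int\min\Big\{e^{\upsilon B}\prod_tQ_{n_t+e_{x_t}},\ e^{(1+\upsilon+\beta)B}\prod_tQ_{n_t}\Big\}.
\]
On a superposition channel, increasing $n_t$ applies the same kernel to the output under both hypotheses. By data processing, $r$ and $\phi_x(s,\cdot)$ are nondecreasing. In particular, for a constant $\psi_{\max}<\infty$,
\[
\phi_x(s,n)\ge\phi_x(s,0)\ge\int\min\{Q_{e_x},Q_0\}\ge e^{-\psi_{\max}} .
\]

\textbf{Reduction to finitely many kinds.}
Let $\Sigma=\{1/b,\dots,(b-1)/b\}$ with $b$ even. For fixed $s$ and $x$, $\phi_x(s,n\wedge\bar n)\to\phi_x(s,n)$ uniformly in $n$ as $\bar n\to\infty$. Indeed, any sequence of vectors $n$ has a subsequence along which each coordinate is constant or tends to infinity, and along it both sides have the same limit by monotonicity.

Round intensities down by $\underline\lambda_x=\min\{h\lfloor\lambda_x/h\rfloor,1/h\}$. For fixed $\bar n$, the total variation distance between $N_\lambda\wedge\bar n$ and $N_{\underline\lambda}\wedge\bar n$ tends to zero with $h$, uniformly in $\lambda$. So we can fix $\bar n$ and then $h$ such that
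\begin{equation}\label{round}
\bar\psi_x(s,\underline\lambda)\defeq-\ln\ex\,\phi_x(s,N_{\underline\lambda}\wedge\bar n)\le\psi_x(s,\lambda)+1/b
\qquad\text{for all }s\in\Sigma,\ x,\ \lambda .
\end{equation}
Independently for each point of $\Pi$ and each slot $t$, retain the symbol $x$ that the point places there with probability $\underline\lambda_{tx}/\lambda_{tx}$. Let $Z_t$ be the vector of retained counts in slot $t$, truncated at $\bar n$. Then $Z_t\le N_t$, and $Z_t$ is distributed as $N_{\underline\lambda_t}\wedge\bar n$, which has full support on a box. Splitting the points by word and retention pattern shows that the $Z_t$ are nondecreasing functions of independent Poisson variables. Hence they are associated.

\textbf{Comparison.}
Let the kind of slot $t$ be $(x_t,\underline\lambda_t)$. There are finitely many kinds, and $r$ is invariant under permutations within kinds. Apply monotonicity, then Theorem~\ref{comp}, then Lemma~\ref{chernoff} to the independent observations $(\tilde Z_t,Y_t)$:
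\[
\ln r^*\ge\ln\ex\,r(Z)\ge\ln\ex\,r(\tilde Z)-o(B)\ge\inf_s\Big\{c(s)B-\sum_t\bar\psi_{x_t}(s,\underline\lambda_t)\Big\}-o(B).
\]
The bound \eqref{grid} holds for $\bar\psi$ as well, and $\bar\psi\le\psi_{\max}$. So restricting $s$ to $\Sigma$ and then applying \eqref{round} loses at most $(2C\psi_{\max}+1+\beta+C)B/b$. Take $b$ large. \hfill$\blacksquare$

\subsection{From a code to a test for one codeword}\label{block}
This reduction is used in all three converses. It allows adaptive sampling and any channel, including the Gaussian channel with real inputs. Consider codes with vanishing error probability under \eqref{scaling}. Fix $\varepsilon\in(0,1/10)$ and $L=\lceil1/\varepsilon\rceil$.

\textbf{Choosing a block.}
Let $T$ be uniform over the multiples of $Ld$ in $[0,(1-\varepsilon)A]$. Their number is $b_0\ge(1-\varepsilon)A/(Ld)$. The \emph{block} is the interval $(T,T+Ld]$. The \emph{history} consists of the arrivals, their messages, and the outputs up to time $T$. Let $\cU$ be the set of users that have not arrived by time $T$.

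The events that the first error occurs in a given block are disjoint. By Markov's inequality, with probability $1-o(1)$ the history is free of errors and
\begin{equation}\label{b1}
\pr(\text{an error occurs in the block}\mid T,\text{history})\le B/b_0=e^{-\beta B+o(B)} .
\end{equation}
By binomial concentration, with probability $1-o(1)$,
\begin{equation}\label{b2}
|\cU|=(1+o(1))\,U(A-T)/A .
\end{equation}
The mean number of samples in the block is at most $\rho A/b_0$. By Markov's inequality again, with probability at least $\varepsilon$,
\begin{equation}\label{b3}
\ex[\text{number of samples in the block}\mid T,\text{history}]\le(1-\varepsilon)^{-2}\rho Ld .
\end{equation}
For large $B$ we can therefore fix $T$ and a history that satisfy \eqref{b1}--\eqref{b3}. We condition on them from now on.

\textbf{Poisson arrivals.}
Call the elements $(u,m,\nu)$ of $\Omega\defeq\cU\times\{1,\dots,M\}\times(T,T+Ld]$ \emph{atoms}. The users of $\cU$ are independent, and each atom occurs with probability
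\[
\mu_0\defeq\frac1{M(A-T)} .
\]
By \eqref{b2}, the total mass is $\mu\defeq\mu_0|\Omega|=(1+o(1))LG$.

Replace the arrivals in the block by a Poisson process $\Pi$ on $\Omega$ with mean $\mu_0$ per atom. Each point sends its codeword, and the receiver is unchanged. A user arrives in the block with probability $p=Ld/(A-T)=e^{-\beta B+o(B)}$. Coupling Bernoulli and Poisson variables user by user, the two systems agree except with probability $|\cU|p^2=\mu p\le e^{-\beta B+o(B)}$.

Let $K=\lceil2\mu+B^2\rceil=e^{o(B)}$, so that $\pr(|\Pi|\ge K)\le e^{(e-1)\mu-K}\le e^{-B^2}$. Let $\cL$ be the set of pairs $(u,m)$ with $u\in\cU$ that are declared during the block. If there are more than $K$ of them, set $\cL=\emptyset$.

Call an atom \emph{inner} if $T+d<\nu\le T+(L-1)d$. Its transmission and its deadline fall inside the block, after all transmissions from the history have ended. Let $\cE$ be the event that $\cL$ contains a pair carried by no point of $\Pi$, or omits the pair of an inner point. By \eqref{b1}, the coupling, and the tail bound,
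\begin{equation}\label{b4}
\pr(\cE)\le e^{-\beta B+o(B)},\qquad
\ex[|\Pi|\one_\cE]\le K\pr(\cE)+\mu\,\pr(|\Pi|\ge K)\le e^{-\beta B+o(B)} .
\end{equation}

\textbf{The test.}
For an inner atom $a=(u,m,\nu)$, let $\pr_0$ be the joint distribution of $\Pi$ and the outputs. Let $\pr_a$ be their joint distribution when the codeword of $a$ is sent in addition to those of $\Pi$. Define
\[
\cA_a\defeq\{(u,m)\in\cL,\text{ and }\Pi\text{ has no point of user }u\}.
\]

\begin{lemma}\label{test}
All but a fraction $o(1)$ of the inner atoms satisfy, uniformly,
\[
\pr_a(\cA_a^c)\le e^{-\upsilon B+o(B)},\qquad\pr_0(\cA_a)\le e^{-(1+\upsilon+\beta)B+o(B)} .
\]
We call these atoms \emph{reliable}. The test $\cA_a$ of a reliable atom has risk at most $e^{o(B)}$.
\end{lemma}
\begin{IEEEproof}
A Poisson variable $N$ with mean $\mu_0$ satisfies $\ex[Nf(N)]=\mu_0\ex f(N+1)$. Hence the sum of $\mu_0\pr_a((u,m)\notin\cL)$ over the inner atoms is the expected number of inner points whose pair is not in $\cL$. This is at most $\ex[|\Pi|\one_\cE]$. The inner atoms have total mass $(1-2/L)\mu=e^{(\upsilon-\beta)B+o(B)}$, and $\Pi$ has a point of user $u$ with probability at most $p$. By \eqref{b4} and $\upsilon\le\beta$, the average of $\pr_a(\cA_a^c)$ is at most $e^{-\upsilon B+o(B)}$.

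The event $\cA_a$ depends only on $(u,m)$. It implies $\cE$, and it holds for at most $K$ pairs at once. So the average of $\pr_0(\cA_a)$ is at most $K\pr(\cE)/(|\cU|M)$. Apply Markov's inequality, with a factor $B$, to both averages.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{heavy}: Converse}
Suppose that $\kappa$ is achievable with non-adaptive sampling, and use the block of Section~\ref{block}. Let $\cT$ be the set of sampled slots in $(T+d,T+Ld]$. By \eqref{b3} and \eqref{heavyload},
\begin{equation}\label{slots}
|\cT|\le(1-\varepsilon)^{-2}\sigma LGB .
\end{equation}
Let $\lambda_t$ be the mean count vector produced by $\Pi$ in slot $t$.

\textbf{Classes.}
A codeword has at most $\kappa B/\min_xk(x)$ non-idle symbols. Given $\Pi$, the outputs in all other slots have the same distribution under $\pr_0$ and $\pr_a$. So $\cA_a$ is a randomized test for the problem of Section~\ref{aux} on the sampled non-idle slots of $a$. By Theorem~\ref{risk} and Lemma~\ref{test}, each reliable atom has some $s\in\Sigma$ with
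\begin{equation}\label{peratom}
\sum_{t}\psi_{x_t}(s,\lambda_t)\ge(c(s)-2\varepsilon)B,
\end{equation}
where the sum runs over these slots and $x_t$ is the symbol of the codeword.

Choose one such $s$ for each reliable atom, and group the atoms accordingly into classes $\Omega_j$ with parameters $s_j$. Discard the classes whose mass $\mu_j=\mu_0|\Omega_j|$ is below one, and let $\cJ$ index the others. Since $\mu\to\infty$, their total mass is $\mu'\ge(1-3\varepsilon)\mu$ for large $B$. Define a profile with slot types $\cT$ by
\[
p_j=\mu_j/\mu',\qquad q_t=1/(\mu'B),\qquad
\lambda_{jtx}=\mu_0\,\big|\{a\in\Omega_j:\ a\text{ sends }x\text{ in slot }t\}\big| .
\]
Condition \eqref{R2} follows by summing the cost constraint over $\Omega_j$. By \eqref{slots}, \eqref{R1} holds up to a factor $1+O(\varepsilon)$. Next, $\lambda_{\cJ t}\le\lambda_t$, and $\psi_x(s,\cdot)$ is nonincreasing. Summing \eqref{peratom} over $\Omega_j$ and using $c(s)\ge\beta$ gives \eqref{R3} up to a factor $1-O(\varepsilon)$.

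\textbf{The information condition.}
Fix a nonempty $J\subseteq\cJ$. Let $\Pi_J$ be the restriction of $\Pi$ to the classes in $J$, and let $\mu_J\ge1$ be its mass. A Poisson variable with mean $\mu_0$ has entropy at least $\mu_0\ln(1/\mu_0)$, so
\[
H(\Pi_J)\ge\mu_J\ln\big(M(A-T)\big).
\]
Given $\cL$, describe $\Pi_J$ by stating whether $\cE$ occurs, the number of points, and then each point. A point has at most $KLd$ possible values outside $\cE$, and at most $UMLd$ in any case. Thus
\[
H(\Pi_J|\cL)\le\ln2+H(|\Pi_J|)+\mu_J\ln(KLd)+\ex[|\Pi|\one_\cE]\ln(UM).
\]
Since $H(|\Pi_J|)=O(\mu_J)$, \eqref{b4} yields $I(\Pi_J;\cL)\ge(1+\beta-o(1))\,\mu_JB$.

On the other hand, $\cL$ is a function of the sampled outputs, $\Pi_J$ is independent of the rest of $\Pi$, and the channel is memoryless. Inner atoms do not affect slots up to $T+d$. Conditioning on the rest of $\Pi$ therefore gives
\[
I(\Pi_J;\cL)\le\sum_{t\in\cT}I(\lambda_{Jt}\,|\,\lambda_t-\lambda_{Jt})\le\sum_{t\in\cT}I(\lambda_{Jt}\,|\,\lambda_{J^ct}).
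\]
The last step is data processing: known additional interferers act on the output through the kernels $V_x$. This is \eqref{R4} up to a factor $1-o(1)$.

Multiplying all $q_t$ by $1+O(\varepsilon)$ produces a profile that satisfies \eqref{R1}--\eqref{R4} for the pair $(1+O(\varepsilon))(\sigma,\kappa)$. Since $\cR$ is closed, $(\sigma,\kappa)\in\cR$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{heavy}: Achievability}\label{ach}
An interior point of $\cR$ has a profile that satisfies \eqref{R1} and \eqref{R2} strictly. After increasing all $q_\tau$ by a common small factor, all of \eqref{R1}--\eqref{R4} are strict. We first extend \eqref{R4} to fractions of classes.

\begin{lemma}\label{frac}
For every nonzero $\theta\in[0,1]^{\cJ}$,
\[
F(\theta)\defeq\sum_\tau q_\tau I\Big(\sum_j\theta_j\lambda_{j\tau}\,\Big|\,\sum_j(1-\theta_j)\lambda_{j\tau}\Big)>(1+\beta)\sum_jp_j\theta_j .
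\]
\end{lemma}
\begin{IEEEproof}
Fix $\tau$ and all coordinates except $\theta_j$. Split the Poisson vector of class $j$ into $m$ i.i.d.\ parts $W_1,\dots,W_m$, and let $N'$ be the known part of the other classes. By the chain rule, raising $\theta_j$ from $(i-1)/m$ to $i/m$ adds $I(W_i;Y|W_{i+1},\dots,W_m,N')$ to the information. This increment is nonincreasing in $i$, since fewer independent variables are given. The chain rule also shows that $F$ is nondecreasing in $\theta_j$. Hence $F$ lies above its chord over $0\le\theta_j\le1$, first for rational and then for all $\theta_j$.

It follows that $F$ is at least the multilinear interpolation of its values on $\{0,1\}^\cJ$. At the nonzero vertices the claim is \eqref{R4}.
\end{IEEEproof}

\textbf{Codewords and transmission times.}
Cut time into frames of $d/2$ slots. A message is sent in the frame after its arrival and is decoded at the end of that frame, which meets the deadline. Let $g=G/2$ be the mean number of messages per frame. In each frame the receiver samples $n_\tau=q_\tau gB$ slots of each type $\tau$. This respects the budget by \eqref{R1}.

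Assign $p_jU$ users to class $j$. For each pair $a=(u,m)$ of class $j$, draw a codeword independently and uniformly among the words that contain, for all $\tau$ and $x$, exactly $q_\tau\lambda_{j\tau x}B/p_j$ symbols $x$ in the slots of type $\tau$, and are idle elsewhere. Its cost is at most $\kappa B$ by \eqref{R2}. All frames use the same codebook. Let $W=O(B)$ be the largest number of non-idle symbols in a codeword, and let $n_{\min}=\min_\tau n_\tau=\Theta(gB)$.

\textbf{Decoding.}
For a set $S$ of pairs, let $N_t(S)$ be the counts that their codewords produce, and let $Q_S=\prod_tQ_{N_t(S)}(Y_t)$ be the likelihood of the samples in the frame. Call $S$ \emph{balanced} if, for each $j$, its number of pairs of class $j$ is within $(Bg^3)^{1/4}=o(g)$ of $p_jg$.

Let $\ell(x,n,y)$ be $\ln[Q_{n+e_x}(y)/Q_n(y)]$ clipped to $[-\Lambda,\Lambda]$, and zero if both densities vanish. For a pair $a$ with symbols $x_t$, define
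\[
\score(a|S)\defeq\sum_{t:\ x_t\text{ not idle}}\ell\big(x_t,N_t(S\setminus\{a\}),Y_t\big).
\]
Call $S$ \emph{stable} if this score exceeds $(1+\beta+\eta)B$ for every $a\in S$ and is below $(1+\beta-\eta)B$ for every $a\notin S$.

The decoder finds a balanced set $\hat S$ of maximum likelihood. It then declares a stable set $S'$ with $|S'\triangle\hat S|\le3\delta g$, if there is one. The constants $\Lambda$ and $\eta$ are chosen first, and then $\delta$.

Let $S$ denote the set of pairs actually sent in a frame. It is balanced except with probability $e^{-\Omega(\sqrt{Bg})}=e^{-\omega(B)}$. There are $e^{O(B)}$ frames, so with probability $1-o(1)$ it is balanced in all of them. Three steps remain.

\subsubsection{The true set is stable}
Fix a pair $a$ of class $j$ and its codeword. Put $s=s_j$, $\zeta=e^{-\min\{s,1-s\}\Lambda}$, and $f_x(n)=\phi_x(s,n)+\zeta\in[\zeta,2]$. Given $S$ and the codebook, the product
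\[
\prod_tf_{x_t}\big(N_t(S\setminus\{a\})\big),
\]
taken over the non-idle slots of $a$, bounds $\ex e^{s\score(a|S)}$ if $a\notin S$. It bounds $\ex e^{-(1-s)\score(a|S)}$ if $a\in S$.

The average of this product over the other codewords depends only on the number of other active users in each class. These numbers are independent binomials, with $p_jU$ trials and success probability $d/(2A)$. If we condition on $a\in S$, class $j$ has one trial fewer. Since $gd/A\to0$, the probability of any value up to $2g$ is at most twice that under the Poisson distribution with mean $p_jg$. On the event that $S$ is balanced, we may therefore treat these numbers as Poisson at the cost of a constant factor.

Now split the interfering codewords by the number of slots they share with $a$. Those that share exactly one slot produce independent Poisson vectors $N'_t$, with mean $\lambda_{\cJ\tau}-o(1)$ in a slot of type $\tau$. Those that share at least two are independent of the $N'_t$. Let $\Xi$ be their total number of shared slots. A random codeword shares at least $i$ slots with $a$ with probability at most $(W^2/n_{\min})^i$, and $W^2/n_{\min}=O(B/g)$. Hence
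\[
\ln\ex(2/\zeta)^\Xi\le g\sum_{i\ge2}\Big(\frac{2W^2}{\zeta n_{\min}}\Big)^i=O(B^2/g)=o(B).
\]
The product is at most $(2/\zeta)^\Xi\prod_tf_{x_t}(N_t')$. Its expectation is thus at most
\[
\exp\Big(\frac B{p_j}\sum_{\tau,x}q_\tau\lambda_{j\tau x}\ln\big(e^{-\psi_x(s,\lambda_{\cJ\tau})}+\zeta\big)+o(B)\Big)\le e^{-(c(s)+3\eta)B}.
\]
The last inequality holds for large $\Lambda$ and small $\eta$ because \eqref{R3} is strict. Note that $c(s)+s(1+\beta)=1+\upsilon+\beta$ and $c(s)-(1-s)(1+\beta)=\upsilon$. Markov's inequality gives
\begin{align}
\pr\big(S\text{ balanced},\ a\notin S,\ \score(a|S)\ge(1+\beta-\eta)B\big)&\le e^{-(1+\upsilon+\beta+\eta)B},\label{fa}\\
\pr\big(S\text{ balanced},\ \score(a|S)\le(1+\beta+\eta)B\ \big|\ a\in S\big)&\le e^{-(\upsilon+\eta)B}.\label{md}
\end{align}
Sum \eqref{fa} over the $UM$ pairs and the $2A/d$ frames, and \eqref{md} over the $U$ messages. With probability $1-o(1)$, the true set is stable in every frame.

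\subsubsection{Stable sets are far apart}
We claim that, for small $\delta$, the codebook has the following property with probability $1-o(1)$. Every nonempty set $D$ of at most $6\delta g$ pairs has a member that shares at most $\eta B/\Lambda$ slots with the rest of $D$.

Let $|D|=i$, and draw the slots of its codewords one at a time. Each draw hits a slot of an earlier codeword with conditional probability at most $iW/(n_{\min}-W)\le C\delta$, where $C$ does not depend on $\delta$. If the property fails for $D$, at least $i\eta B/(2\Lambda)$ draws are such hits. So the property fails with probability at most
\[
\sum_{i\ge2}\Big(UM\,2^W(C\delta)^{\eta B/(2\Lambda)}\Big)^i,
\]
which tends to zero for small $\delta$.

Suppose now that $S_1\ne S_2$ are stable and $|S_1\triangle S_2|\le6\delta g$. Take such a member $a$ of $D=S_1\triangle S_2$. Its scores under $S_1$ and $S_2$ differ by at most $2\Lambda\cdot\eta B/\Lambda=2\eta B$. This contradicts stability, since $a$ lies in exactly one of the two sets.

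\subsubsection{The maximum likelihood set is close to the true set}
We use Gallager's bounding technique, as applied to group testing in \cite{AS}. Fix a balanced $S$, a subset $S_0\subseteq S$ with $|S\setminus S_0|\ge\delta g$, and the class sizes of a balanced competitor $S'$ with $S'\cap S=S_0$. Given $S$, there are $e^{O(g)}$ such choices. For each of them there are at most $(UM)^{i}$ competitors, where $i=|S'\setminus S_0|$.

Let $\bar Q$ be the average of $Q_{S'}$ over the codewords of $S'\setminus S_0$. For any $z\in(0,1)$, the probability $P_B$ that some competitor is at least as likely as $S$ satisfies
\[
P_B\le(UM)^{zi}\,\ex\big[(\bar Q/Q_S)^z\big].
\]
The uniform distribution of a codeword is at most $\prod_\tau(n_\tau+1)^{|\cX|}=e^{o(B)}$ times the product distribution with the same marginals. Only $O(g)$ codewords are involved. So we may use product distributions, at the cost of a factor $e^{o(gB)}$.

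The expectation then factors over slots. A slot contributes $\int P^{1-z}P'^z$. Here $P$ and $P'$ are distributions of $(N^0,N^1,Y)$, with $Y\sim Q_{N^0+N^1}$ under $P$ and $Y\sim Q_{N^0+N^2}$ under $P'$, and $N^0,N^1,N^2$ are the independent counts produced by $S_0$, $S\setminus S_0$, and $S'\setminus S_0$.

For each $B$ take the choice that maximizes $P_B$. Consider any subsequence along which the fraction of class $j$ of $S$ that lies outside $S_0$ converges, to $\theta_j$ say, for each $j$. Then $\sum_jp_j\theta_j\ge\delta$. Since both sets are balanced, $i/g\to\sum_jp_j\theta_j$. Moreover $N^0,N^1,N^2$ converge in total variation to Poisson vectors, the first with mean $\sum_j(1-\theta_j)\lambda_{j\tau}$ and the other two with mean $\sum_j\theta_j\lambda_{j\tau}$.

So the contribution of a slot of type $\tau$ tends to $e^{-zD_{1-z,\tau}}$, where $D_{1-z,\tau}$ is the R\'enyi divergence of order $1-z$ between the limits of $P$ and $P'$. Therefore
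\[
\frac{\ln P_B}{gB}\le-z\Big(\sum_\tau q_\tau D_{1-z,\tau}-(1+\beta)\sum_jp_j\theta_j\Big)+o(1).
\]
As $z\downarrow0$, the R\'enyi divergence increases to the Kullback--Leibler divergence \cite{EH}, and the sum over $\tau$ tends to $F(\theta)$. By Lemma~\ref{frac} the bracket is positive for small $z$.

Every subsequence has a further subsequence of this kind, so $P_B\le e^{-\Omega(gB)}$. A union bound over the $e^{O(g)}$ choices and over the frames shows that, with probability $1-o(1)$, $|S\setminus\hat S|<\delta g$ in every frame. Balance then gives $|S\triangle\hat S|\le3\delta g$.

By Steps 1 and 3, the true set is a candidate for the decoder in every frame. By Step 2 it is the only one. The error probability averaged over codebooks thus tends to zero, and so does that of the best codebook. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{light}}
\subsubsection{Converses}
Use Section~\ref{block}. Now $\mu\to0$, so the bounds of Lemma~\ref{test} remain valid conditionally on $\Pi=\emptyset$. By Lemma~\ref{chernoff}, the codeword of a reliable atom satisfies $\sum_t\psi_{x_t}(s,0)\ge(c(s)-o(1))B$ for some $s$. Since $k(x)\ge\kappa_0\psi_x(s,0)/c(s)$ and $c(s)\ge\upsilon$, its cost is at least $(\kappa_0-o(1))B$. This proves the converse in Claim~1.

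For Claim 2, let $\pr'_0$ and $\pr'_a$ be the distributions of the receiver's observations given $\Pi=\emptyset$. For a reliable atom $a=(u,m,\nu)$, data processing through $\cA_a$ and the chain rule give
\[
(\upsilon-o(1))B\le D(\pr'_0\|\pr'_a)\le D^*\,\ex'_0[\text{number of samples in }\{\nu,\dots,\nu+d-1\}].
\]
Sum this over the $(1-2/L-o(1))|\Omega|$ reliable atoms. Each slot is counted at most $|\Omega|/L$ times. The block has no arrival with probability $1-o(1)$, so \eqref{b3} also holds under $\pr_0'$, up to a factor $1+o(1)$. We obtain
\[
(1-2/L-o(1))\,\upsilon B\le D^*(1-\varepsilon)^{-2}\rho d .
\]
Letting $\varepsilon\to0$ gives \eqref{thresh}.

\subsubsection{Achievability in Claim 1}
Choose $x$, $s$, and $w$ proportional to $B$ with $wk(x)\le\kappa B$ and $w\psi_x(s,0)>c(s)B$. Use the frames of Section~\ref{ach}, with $n=\rho d/2=\omega(B)$ sampled slots in each. A codeword sends $x$ in $w$ of these slots.

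For any fixed $\delta>0$, two random $w$-subsets share more than $\delta B$ slots with probability at most $2^w(w/n)^{\delta B}=e^{-\omega(B)}$. Hence there are $UM$ codewords any two of which share at most $\delta B$ slots. Choose an integer $h$ with $(h+1)(\beta-\upsilon)>\beta$. Some frame has more than $h$ active users with probability at most $(2A/d)G^{h+1}\to0$.

The receiver declares each pair $a$ with $\score(a|\emptyset)>(1+\beta)B$. Given an active set of size at most $h$, other users occupy at most $h\delta B$ slots of $a$. So the two exponential moments from Step 1 of Section~\ref{ach} are at most
\[
(\phi_x(s,0)+\zeta)^w\,(e^\Lambda/\zeta)^{h\delta B}.
\]
For large $\Lambda$ and then small $\delta$ and $\eta$, this is at most $e^{-(c(s)+3\eta)B}$. The bounds in \eqref{fa} and \eqref{md} follow as before, and the same union bound completes the proof.

\subsubsection{Claim 3}
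Let $x^*$ attain $D^*$. Choose an integer $b>2$ and constants $\alpha,\gamma$ with
\[
\upsilon<\gamma<\alpha D^*,\qquad \alpha<(1-2/b)\liminf\rho d/B .
\]
Use frames of $d/b$ slots. The receiver always samples $\alpha B/(b-2)$ polling slots in each frame. This leaves $\Omega(BA/d)$ samples of its budget unused.

A user waits for the next frame and sends $x^*$ in the polling slots of $b-2$ consecutive frames. In the following frame it sends the codeword of the previous step, in $n$ other slots. This has cost $O(B)$ and meets the deadline. The receiver samples and decodes these $n$ slots only if the sum of $\ln(Q_0/Q_{e_{x^*}})$ over the polling samples of the preceding $b-2$ frames is at most $\gamma B$.

Since $U^2d/A\to0$, with probability $1-o(1)$ no two arrivals are within $2d$ slots of each other. In that case a user fails to wake the receiver with probability at most $e^{-\gamma B}=o(1/U)$, by Markov's inequality for the likelihood ratio. Decoding errors are bounded as before.

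Pure noise wakes the receiver with a probability $\varepsilon_B\to0$, by the law of large numbers. Let $n/B\to\infty$ so slowly that $n\le B^2$, $n=o(d)$, and $\varepsilon_Bn=o(B)$. The expected number of additional samples is then $O(n(\varepsilon_BA/d+U))=o(BA/d)$. So the budget is exhausted with vanishing probability. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{gauss}}
\subsubsection{Converse}
Take a reliable atom whose codeword has energy $E$. Given $\Pi$, the interference can be subtracted. What remains is a test between two white Gaussian vectors whose means are $\sqrt{2E}$ standard deviations apart. By Lemma~\ref{test}, the Neyman--Pearson lemma, and the Gaussian tail asymptotics,
\[
\sqrt{2E}\ge\sqrt{2\upsilon B}+\sqrt{2(1+\upsilon+\beta)B}-o(\sqrt B).
\]
This proves the light-load bound and the first term of \eqref{gaussformula}.

For the second term let $\Theta=(m_u,\nu_u)_u$. When no error occurs, the declarations determine each $m_u$, and each $\nu_u$ up to $d$ values. By Fano's inequality,
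\[
I(\Theta;\text{samples})\ge(1-o(1))\,U\ln(MA/d)=(1+\beta-o(1))\,UB .
\]
Let $v_t$ be the conditional variance of $\sum_uX_{u,t}$ given the earlier samples. The users are independent, so
\[
\sum_t\ex v_t\le\sum_{t,u}\Var(X_{u,t})\le\kappa UB .
\]
Whether slot $t$ is sampled is determined by the earlier samples. The chain rule, the Gaussian entropy bound, and Jensen's inequality give
\[
I(\Theta;\text{samples})\le\sum_t\ex\Big[\one\{t\text{ is sampled}\}\,\tfrac12\ln(1+2v_t)\Big]\le\frac{\sigma UB}2\ln\Big(1+\frac{2\kappa}\sigma\Big).
\]
The last step also uses that $n\ln(1+a/n)$ increases with $n$. Comparing the two bounds gives the second term.

\subsubsection{Achievability}
Restrict the inputs to $\{-x,x\}$. Then $\psi_{\pm x}(s,\lambda)=s(1-s)x^2$ for all $\lambda$, and
\[
\min_s\frac{c(s)}{s(1-s)}=\min_s\Big\{\frac\upsilon{1-s}+\frac{1+\upsilon+\beta}s\Big\}=\big(\sqrt\upsilon+\sqrt{1+\upsilon+\beta}\big)^2 .
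\]
The light-load claim follows from Theorem~\ref{light}.

Under heavy load, let $\kappa$ exceed \eqref{gaussformula}. Choose $\sigma'<\sigma$ and $\kappa'<\kappa$ such that $\kappa'$ still exceeds \eqref{gaussformula} evaluated at $\sigma'$. Use one class and one slot type, with $q=\sigma'$, $\lambda_{\pm x}=\kappa'/(2\sigma'x^2)$, and the minimizing $s$. Conditions \eqref{R1}--\eqref{R3} hold for $(\sigma',\kappa')$.

As $x\to0$, the total input in a slot converges in distribution to a centered Gaussian variable of variance $\kappa'/\sigma'$. Mutual information is lower semicontinuous, so $\liminf I(\lambda|0)\ge\frac12\ln(1+2\kappa'/\sigma')$. Thus \eqref{R4} holds for small $x$, and Theorem~\ref{heavy} applies. \hfill$\blacksquare$

\subsection{Discussion}\label{disc}
A direct use of association gives $\ex\prod_t\phi_{x_t}(s,N_t)\ge\prod_t\ex\phi_{x_t}(s,N_t)$ for each fixed $s$. This shows that correlation cannot improve the Chernoff bound, but it gives no lower bound on the risk. The observer sees the interference, so the risk behaves like
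\[
\ex\inf_s\Big[e^{c(s)B}\prod_t\phi_{x_t}(s,N_t)\Big],
\]
with the infimum inside the expectation. The quantity being averaged is no longer a product. It is still increasing and symmetric, which is all that Theorem~\ref{comp} requires.

The light-load formula also has a meaning for one user. For $U=1$, $\rho d/B\to\infty$, and any $\upsilon>0$, the minimum cost per nat for error probability $e^{-\upsilon B}$ is $\kappa_0(\beta,\upsilon)$. Achievability follows from the same code and the bounds in \eqref{fa} and \eqref{md}. For the converse, pure noise causes a declaration by time $A/2$ with probability at most $2e^{-\upsilon B}$. For each $m$ and $\nu\le A/2-d$, consider the event that the first declaration is exactly $m$ and falls in $\{\nu,\dots,\nu+d-1\}$. Under pure noise the probabilities of these events sum to at most $2de^{-\upsilon B}$. Given $(m,\nu)$, the corresponding event fails only if an error occurs. So one of these tests has risk at most $e^{o(B)}$, and Lemma~\ref{chernoff} applies. In the free-idle model of \cite{CTT,CT}, with late decisions counted as errors, the error exponent is thus determined at every rate per unit cost.

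\section{Conclusion}
We have determined what it costs to deliver every message of a large bursty network on time. Under light load, the minimum cost has a closed form, and the receiver must take a number of samples per deadline proportional to the logarithm of the number of users. Under heavy load, transmit cost and receiver samples trade off according to a single-letter region, because correlating the interference never improves the detection of a codeword.

Several cases are not settled here. Under heavy load we have treated adaptive sampling only for the Gaussian channel, and our converse requires the superposition property. We have not covered $\upsilon=\beta$ with $G=O(B)$, the exact cost when $\rho d=\Theta(B)$, or the sharpness of \eqref{thresh} for $\upsilon\ge\beta/2$. We have also assumed throughout that idling is free, and our decoders are not computationally efficient.

\end{document}
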